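\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[left=1.02in,top=1.0in,right=1.02in,bottom=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\reg}{reg}

\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
\newcommand{\bQ}{\mathbb Q}
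\newcommand{\bZ}{\mathbb Z}

\begin{document}
\title[A numerical characterization of abelian varieties]{A numerical characterization of abelian varieties in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective variety $X$ over an algebraically closed field of characteristic $p>2$ is birational to an abelian variety if and only if $b_1(X)=2\dim X$ and $h^0(F^*\Omega^r_X)=h^0(\Omega_X^r)$ for all $r$. For $p=2$ the same holds with $F^2$ in place of the Frobenius $F$. There is no ordinarity hypothesis, and the Albanese morphism is not assumed to be generically finite. Without the condition on $b_1$, these equalities force the Albanese morphism of any normal projective variety to be surjective and separable with connected fibers.
\end{abstract}
\maketitle

By a theorem of Kawamata, the Albanese morphism of a smooth complex projective variety $X$ with $\kappa(X)=0$ is surjective with connected fibers. Hence $X$ is birational to an abelian variety exactly when $\kappa(X)=0$ and $b_1(X)=2\dim X$ \cite{Kaw81,KV80}. Chen and Hacon showed that $\kappa(X)=0$ can be replaced in this criterion by $P_1(X)=P_2(X)=1$ \cite{CH01}. So finitely many numerical birational invariants recognize complex abelian varieties.

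In characteristic $p>0$, the known analogues in arbitrary dimension are of two kinds. Those of the first kind use Frobenius stable canonical forms, and they recognize only the ordinary abelian varieties \cite{HP16a,HPZ19,Bau24,Bau25b}. Those of the second kind apply to all abelian varieties, but they assume that the Albanese morphism is generically finite, which is a large part of what Kawamata proves. Under this assumption, Hacon and Patakfalvi showed that $\kappa=0$ makes the Albanese morphism birational, subject to restrictions on its degree or its target \cite{HP16b}. For smooth $X$ these restrictions were removed by Hacon, Patakfalvi and Zhang \cite{HPZ19}. See also \cite{BM26} for surfaces, and \cite{EP23,FZ26} for the case when $-K_X$ is nef.

Here we give a numerical criterion with neither limitation. Let $F$ be the absolute Frobenius. Since $F^*\omega_X=\omega_X^{p}$, the equality $P_p(X)=P_1(X)$ says that $\omega_X$ acquires no new sections under Frobenius pullback. We impose this condition on forms of every degree.

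\begin{theorem}\label{t1}
Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$, and fix an integer $e$ with $p^e\geq 3$. Then $X$ is birational to an abelian variety if and only if
\[
b_1(X)=2\dim X\qquad\text{and}\qquad h^0(X,F^{e*}\Omega^r_X)=h^0(X,\Omega^r_X)\quad\text{for } 1\le r\le \dim X.
\]
\end{theorem}

Here $b_1$ is the $\ell$-adic Betti number. All the numbers that occur are birational invariants, and for odd $p$ one can take $e=1$ in every dimension. Theorem \ref{t1} follows from a version of Kawamata's fibration theorem, in which we allow arbitrary normal singularities.

\begin{theorem}\label{t2}
Let $X$ be a normal projective variety over $k$ with Albanese morphism $a:X\to A$, and fix $e$ with $p^e\geq 3$. Assume that $h^0(X_{\reg},F^{e*}\Omega^r_X)=h^0(X_{\reg},\Omega^r_X)$ for all $r$. Then $a$ is surjective and separable, and $a_*\sO_X=\sO_A$. In particular $\dim A\leq \dim X$, with equality if and only if $a$ is birational.
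\end{theorem}

The conditions with $r<\dim X$ cannot be dropped from Theorem \ref{t2}. For $p=3$, the total space of the Moret-Bailly pencil of abelian surfaces has trivial canonical bundle and inseparable Albanese morphism (see \cite[Example 1.5]{FZ26}).

The hypothesis is used only through one divisor class. Let $r$ be the generic rank of $a^*\Omega_A\to\Omega_X$. The forms $a^*\alpha_1\wedge\dots\wedge a^*\alpha_r$ with $\alpha_i\in H^0(A,\Omega_A)$ span a subsheaf of rank one of $\Omega^r_{X_{\reg}}$. Its saturation $\sL$ is a line bundle on $X_{\reg}$ with a non-zero section. We denote by $L$ an effective Weil divisor on $X$ that represents it.

\begin{theorem}\label{t3}
Let $X$ be a normal projective variety over $k$ with Albanese morphism $a:X\to A$.
\begin{enumerate}
\item If $h^0(X,L)=1$, then $a$ is surjective and separable.
\item If $h^0(X,3L)=1$, then in addition $a_*\sO_X=\sO_A$.
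\end{enumerate}
\end{theorem}

We do not settle whether $\kappa(X)=0$ by itself makes $a$ surjective. However, for varieties that are not uniruled, Theorem \ref{t3} reduces this question to the existence of a single pluricanonical form. Let $X_1$ be the quotient of $X$ by the foliation $\ker(\sT_X\to a^*\sT_A)$. It is a normal variety with function field $K(X)^p\cdot K(a(X))$, and $X\to X_1$ is a universal homeomorphism.

\begin{corollary}\label{c}
Let $X$ be a normal projective variety over $k$ with $\kappa(K_X)=0$. If $h^0(X_1,mK_{X_1})>0$ for some $m>0$, then $a$ is surjective and separable, and $a_*\sO_X=\sO_A$.
\end{corollary}

If $X$ is not uniruled, then neither is $X_1$, and the hypothesis on $X_1$ is predicted by the nonvanishing conjecture. If $a$ is generically finite, the hypothesis holds by \cite{Bau25a}, and we recover the characterizations of \cite{HP16b} and \cite[Theorem 0.2]{HPZ19}.

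\medskip
\noindent{\bf Outline of the proof.} If $h^0(L)=1$, then the image of the differential of $a$ is a constant subspace of $\Lie(A)$. It is the Lie algebra of a subgroup scheme, and the universal property of $a$ forces it to be all of $\Lie(A)$. This is a variant of the Gauss map and foliation arguments of \cite{HP16b}, applied to $X$ rather than to its image. Its last step is Igusa's theorem that $a^*$ is injective on $1$-forms \cite{Igu55}.

The main work is in part (2) of Theorem \ref{t3}. Let $Y$ be a suitable model of the Stein factorization of $a$, and let $S$ be the set of $P\in\hat A$ for which $K_Y+P$ is effective. The arguments of \cite{HP16a,HP16b} rely on the linearity of loci of this type, and supersingular factors of $A$ are an obstacle to it. We use no linearity statement. In Proposition \ref{p:branch} we combine the generic vanishing theorem of \cite{HP16a} with an element of an inertia group. This shows that $Y\to A$ can ramify only in the directions in which $S$ is positive dimensional. In Proposition \ref{p:sections} we deduce that $2L-P$ is effective for $P$ in any positive dimensional component of $S$. Multiplying sections of $L+P$ and of $2L-P$, as in \cite{Kol95,CH01}, then gives $h^0(3L)\geq 2$.

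\section{Proof of the main results}

All varieties are defined over an algebraically closed field $k$ of characteristic $p>0$. Throughout, $X$ is a normal projective variety, $a:X\to A$ is its Albanese morphism, and $g=\dim A$. We write $\hat A=\Pic^0(A)$, and we denote normalized Poincar\'e bundles by $\sP$. A divisor class is called effective if it has a non-zero section.

\begin{proof}[Proof of part $(1)$ of Theorem \ref{t3}]
Choose $\alpha_1,\dots,\alpha_r\in H^0(A,\Omega_A)$ whose pullbacks are linearly independent over $K(X)$. For any $\alpha\in H^0(A,\Omega_A)$ we can write $a^*\alpha=\sum f_i\,a^*\alpha_i$ with $f_i\in K(X)$. By Cramer's rule each $f_i$ is a ratio of two global sections of $\sL$, and hence it is constant. So the space of those $\alpha$ with $a^*\alpha=0$ on $X_{\reg}$ has dimension $g-r$. Let $\mathfrak h\subseteq\Lie(A)$ be its annihilator. Comparing dimensions, we see that the image of
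\[
da:\operatorname{Der}_k(K(X))\longrightarrow K(X)\otimes_k\Lie(A)
\]
is $K(X)\otimes_k\mathfrak h$.

Thus for each invariant vector field $\partial\in\mathfrak h$ there is a derivation $D$ of $K(X)$ with $D\circ a^*=a^*\circ\partial$. Then $D^p\circ a^*=a^*\circ\partial^p$, so that $\partial^p\in\mathfrak h$. Since $\Lie(A)$ is commutative, $\mathfrak h$ is a $p$-Lie subalgebra. Hence $\mathfrak h=\Lie(H)$ for a subgroup scheme $H\subseteq A$ of height at most one \cite[\S14]{Mum70}.

The composition $X\to A\to A/H$ has zero differential at the generic point. As $X$ is normal, it factors through the relative Frobenius $X\to X^{(p)}$. The Albanese variety of $X^{(p)}$ is $A^{(p)}$. So, by the universal property, $A\to A/H$ factors through the relative Frobenius $A\to A^{(p)}$. It follows that $\mathfrak h=\Lie(A)$, that is, $r=g$. This means that $a$ is dominant and separable.
\end{proof}

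\begin{notation}\label{n:L}
From here until the end of the proof of Theorem \ref{t3}, we assume that $a$ is surjective and separable. We fix a non-zero form $\omega\in H^0(A,\Omega_A^g)$, and we take for $L=\sum \ell_EE$ the divisorial part of the zero locus of $a^*\omega\in H^0(X_{\reg},\Omega_X^g)$.
\end{notation}

The next lemma replaces resolution of singularities in our argument.

\begin{lemma}\label{l:model}
Let $\pi:A\to A'$ be the quotient by an abelian subvariety, and let $\omega'$ be a non-zero regular form of top degree on $A'$. There are a normal projective variety $Z$, whose function field is the algebraic closure of $K(A')$ in $K(X)$, and a morphism $c:Z\to A'$ inducing the inclusion of function fields, with the following properties.
\begin{enumerate}
\item Under the rational map $f:X\dashrightarrow Z$, each prime divisor $E$ of $X$ dominates either $Z$ or a prime divisor $T$ of $Z$. In the second case we say that $E$ lies over $T$, and we write $m_E$ for the order along $E$ of a local equation of $T$.
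\item Over all but finitely many prime divisors of $Z$ there lies a prime divisor of $X$.
\item Write $K_Z:=\dv(c^*\omega')=\sum k_TT\geq 0$. If $E$ lies over $T$, then
\[
\ell_E\geq m_Ek_T+m_E-1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to Z_0\to A'$ be the Stein factorization. By flattening \cite[Th\'eor\`eme 5.2.2]{RG71} and normalizing, we find a projective birational morphism $Z\to Z_0$ from a normal variety such that the main component of $X\times_{Z_0}Z$ is equidimensional over $Z$. This component maps isomorphically to $X$ over the generic point of every prime divisor, which gives (1). Since $X\to Z_0$ is surjective, there is a divisor over every $T$ that is not exceptional over $Z_0$. This gives (2).

For (3), write $\omega=\beta\wedge\pi^*\omega'$ with $\beta$ a regular form on $A$. In particular $c^*\omega'\neq 0$. Near the generic point of $T$ choose \'etale coordinates $t,y_2,\dots,y_d$, where $t$ is an equation of $T$. Up to a unit, $c^*\omega'=t^{k_T}dt\wedge dy_2\wedge\dots\wedge dy_d$. The pullback of $t$ vanishes to order $m_E$ along $E$, and so the pullback of $dt$ vanishes to order at least $m_E-1$. All the remaining factors of $a^*\omega$ are regular along $E$.
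\end{proof}

In this situation, for a $\bQ$-divisor $D=\sum d_TT$ on $Z$ we set
\[
f^*D:=\sum_T\ \sum_{E\text{ over }T}m_Ed_TE .
\]
This operation preserves inequalities. It takes the divisor of a rational section of $c^*Q$, for $Q\in\Pic(A')$, to the divisor of the corresponding rational section of $(\pi a)^*Q$. Moreover $f^*K_Z\leq L$ by (3).

\begin{notation}\label{n:S}
Let $b:Y\to A$ be the morphism given by Lemma \ref{l:model} when $\pi$ is the identity, with $K_Y=\dv(b^*\omega)$. Let $b_0:Y_0\to A$ be the finite part of the Stein factorization of $a$, so that $Y\to Y_0$ is birational. Since the pullback of $K_Y$ is at most $L$,
\begin{equation}\label{e:incl}
H^0(Y,mK_Y+b^*P)\subseteq H^0(X,mL+a^*P)\qquad\text{for all }m\geq0\text{ and }P\in\hat A .
\end{equation}
Let $S_1,\dots,S_s$ be the irreducible components of the closed set
\[
S:=\{P\in\hat A\mid h^0(Y,K_Y+b^*P)>0\},
\]
which contains $0$. Let $\hat A'\subseteq\hat A$ be the abelian subvariety generated by the sets $S_i-S_i$. From now on, $\pi:A\to A'$ is the dual of this inclusion. It is the quotient by an abelian subvariety $B$, and $\hat A'$ is the kernel of the restriction $\rho:\hat A\to\hat B$. Note that $\rho(S)$ is finite.
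\end{notation}

We recall the form of generic vanishing that we need. Let $R\hat S$ and $RS$ be the Fourier--Mukai functors with kernel $\sP$, from $A$ to $\hat A$ and from $\hat A$ to $A$. By \cite{Muk81}, $R\hat S$ is an equivalence with inverse $(-1_A)^*RS[g]$. Put $D_A=R\mathcal{H}om(-,\omega_A[g])$. Let $\sM$ be a Cartier module on $A$, that is, a coherent sheaf with a map $F_*\sM\to\sM$. Then the complexes $\Lambda_e:=R\hat S D_A(F^e_*\sM)$ form a direct system. By Serre duality and base change, their cohomology sheaves lie in degrees $[-g,0]$, and
\[
\Supp\sH^0(\Lambda_0)=\{P\in \hat A\mid H^0(A,\sM\otimes P^{-1})\ne0\}.
\]
The theorem of Hacon and Patakfalvi \cite[3.1.1 and 3.1.2]{HP16a} states that
\begin{equation}\label{e:gv}
\varinjlim_e\sH^i(\Lambda_e)=0\qquad\text{for } i\neq0 .
\end{equation}

\begin{proposition}\label{p:branch}
There is a dense open set $U\subseteq A'$ such that $b_0:Y_0\to A$ is \'etale over $\pi^{-1}U$.
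\end{proposition}

\begin{proof}
We regard $\sO_{Y_0}$ and its sheaves of roots $\sO_{Y_0}^{1/q}$ as sheaves on $A$.

\emph{First we show that for some $q=p^e$ the inclusion $\sO_{Y_0}\subseteq\sO_{Y_0}^{1/q}$ factors as
\begin{equation}\label{e:factor}
\sO_{Y_0}\longrightarrow\sV\longrightarrow\sO_{Y_0}^{1/q},
\end{equation}
where $\sV$ is a coherent sheaf on $A$ whose restriction to a general fiber of $\pi$ is an iterated extension of numerically trivial line bundles.}

Let $\sM=b_*\omega_Y$, with the Cartier module structure given by the trace of Frobenius. The sheaves $\sH^i(\Lambda_e)$ are coherent. So by \eqref{e:gv}, for each $e$ there is an $e'>e$ such that $\tau_{<0}\Lambda_e\to\tau_{<0}\Lambda_{e'}$ is zero on all cohomology sheaves. These complexes live in $g$ consecutive degrees, so a composition of $g$ such morphisms is zero in the derived category. Hence $\tau_{<0}\Lambda_0\to\Lambda_e$ is zero for $e\gg0$. Therefore $\Lambda_0\to\Lambda_e$ factors through the sheaf $\sK:=\sH^0(\Lambda_0)$, whose support is $-S$.

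Apply the inverse of $R\hat S$ and take cohomology in degree $-g$. We obtain a factorization of the dual of the trace,
\[
\mathcal{H}om(\sM,\omega_A)\longrightarrow\sV\longrightarrow\mathcal{H}om(F^e_*\sM,\omega_A),\qquad \sV:=(-1_A)^*\sH^0(RS(\sK)).
\]
Outside a subset of codimension two in $A$ we have $\sM=b_{0*}\omega_{Y_0}$. The two outer sheaves are reflexive. So duality for finite morphisms identifies them with $\sO_{Y_0}$ and $\sO_{Y_0}^{1/q}$, and it identifies the composition with the inclusion. This is \eqref{e:factor}.

By base change, the derived restriction of $RS(\sK)$ to a fiber $x+B\cong B$ of $\pi$ is the Fourier--Mukai transform, from $\hat B$ to $B$, of $R\rho_*(\sK\otimes\sP_x)$. The cohomology sheaves of the latter complex have finite length, because $\rho(S)$ is finite. The transform of a sheaf of finite length is a vector bundle in degree $0$, and it is an iterated extension of elements of $\Pic^0(B)$. Finally, over a dense open set of $A'$ all the cohomology sheaves of $RS(\sK)$ are flat, and there restriction to a fiber commutes with $\sH^0$. This proves the assertion about $\sV$.

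\emph{Now suppose that the proposition fails.} By purity of the branch locus \cite[Expos\'e X, Th\'eor\`eme 3.1]{SGA1}, $b_0$ is branched along a prime divisor of $A$ that dominates $A'$. Let $\widetilde Y$ be the normalization of $A$ in the Galois closure of the separable extension $K(Y)/K(A)$. Then some prime divisor $\widetilde E\subset\widetilde Y$ dominating $A'$ has non-trivial inertia group. In other words, an element $\theta\neq1$ of the Galois group fixes $\widetilde E$ pointwise. The images of the $K(A)$-embeddings $K(Y)\to K(\widetilde Y)$ generate $K(\widetilde Y)$. So one of them, say $\iota$, satisfies $\theta\iota\neq\iota$.

Let $w:W\to A$ be the normalization of $A$ in $K(\widetilde Y)^{1/q}$, and let $E_W\subset W$ be the prime divisor corresponding to $\widetilde E$. Both $\theta\iota$ and $\iota$ extend uniquely to $q$-th roots. Their difference is an $\sO_A$-linear map
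\[
\theta\iota-\iota:\ \sO_{Y_0}^{1/q}\longrightarrow w_*\sO_W(-E_W),
\]
and it is non-zero on $\sO_{Y_0}$. By \eqref{e:factor}, its composition with $\sV\to\sO_{Y_0}^{1/q}$ is non-zero. By adjunction we get a surjection from $w^*\sV$ onto a non-zero ideal sheaf $\sJ\subseteq\sO_W(-E_W)$.

Let $t\in A'$ be general. Every component of the fiber $W_t$ has dimension at least $\dim B$. The zero set of $\sJ$ meets $W_t$ in dimension less than $\dim B$. It does meet $W_t$, because $E_W$ maps onto $A'$. Hence there is an irreducible complete curve in $W_t$ that meets the zero set of $\sJ$ without being contained in it. On its normalization $C$, the ideal $\sJ\cdot\sO_C$ is a line bundle of negative degree. But it is a quotient of the pullback of $\sV|_{\pi^{-1}(t)}$, which is an iterated extension of line bundles of degree $0$. This is a contradiction.
\end{proof}

The next two lemmas produce sections. They are versions for Weil divisors of familiar arguments with paracanonical systems. For the second one compare \cite{PP03} and \cite{Zha14}.

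\begin{lemma}\label{l:iitaka}
Let $c:Z\to C$ be a morphism from a normal projective variety to an abelian variety. Let $M$ be a Weil divisor such that $M+c^*Q$ is effective for all $Q\in\hat C$. Then the image of the rational map $\phi$ given by $|2M|$ has dimension at least $\dim c(Z)$.
\end{lemma}

\begin{proof}
The pushforward to $\hat C$ of the sheaf $\sO_Z(M)\otimes(c\times 1)^*\sP$ on $Z\times\hat C$ has positive rank. So after twisting by a sufficiently ample line bundle $H$ on $\hat C$, this sheaf has a non-zero section $u$. For general $z\in Z$, let $D_z\in|H\otimes\sP_{c(z)}|$ be the divisor of $u(z,\cdot)$. The product $u(z,Q)\,u(z,-Q)$ is an element of
\[
H^0(Z,2M)\otimes H^0\big(\hat C,H\otimes(-1)^*H\big).
\]
Hence the divisor $D_z+(-1)^*D_z$ depends only on $\phi(z)$. It determines $D_z$ up to finitely many choices, and the class of $D_z$ determines $c(z)$. Thus, on a dense open set of $Z$, the map $c$ takes finitely many values on each fiber of $\phi$.
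\end{proof}

\begin{lemma}\label{l:adjoint}
Let $c:Z\to C$ be a generically finite morphism from a normal projective variety to an abelian variety. Let $M$ be a Weil divisor such that $lM-H$ is effective for some $l>0$ and some ample Cartier divisor $H$. Then $K_Z+M+c^*Q$ is effective for all $Q\in\hat C$.
\end{lemma}

\begin{proof}
Write $p^e=jl+i$ with $0\le i<l$. The sheaf $\sG:=\sO_Z(K_Z+iM+jH)$ embeds in $\sO_Z(K_Z+p^eM)$. So the trace of Frobenius gives a generically surjective map $F^e_*\sG\to\sO_Z(K_Z+M)$. For $e\gg0$, Fujita's vanishing theorem \cite{Fuj83} yields
\[
H^v(Z,F^e_*\sG\otimes c^*Q)=H^v(Z,\sG\otimes c^*Q^{p^e})=0\qquad\text{for all } v>0\text{ and }Q\in\hat C .
\]
Hence $\sE:=R\hat S(Rc_*F^e_*\sG)$ is a vector bundle on $\hat C$, with fibers $H^0(Z,F^e_*\sG\otimes c^*Q)$.

For general $z\in Z$ the composition $F^e_*\sG\to\sO_Z(K_Z+M)\to k(z)$ is non-zero. It stays non-zero after applying $Rc_*$, since $c$ is finite over a neighborhood of $c(z)$. As $R\hat S$ is an equivalence, we obtain a non-zero map of vector bundles $\sE\to\sP_{c(z)}$. Its fiber at $Q$ is the evaluation map $H^0(Z,F^e_*\sG\otimes c^*Q)\to k(z)$, which factors through $H^0(Z,K_Z+M+c^*Q)$. So this last group is non-zero for general $Q$, and then for all $Q$ by semicontinuity.
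\end{proof}

\begin{proposition}\label{p:sections}
If $\dim S>0$, then $h^0(X,3L)\geq2$.
\end{proposition}

\begin{proof}
We may assume that $\dim S_1>0$. Put $d=\dim A'$ and $\delta=\deg b$. Let $c:Z\to A'$ and $f:X\dashrightarrow Z$ be given by Lemma \ref{l:model}. Let $\Phi$ be the generic fiber of $Y_0\to A'$. By Proposition \ref{p:branch}, it is finite and \'etale over the generic fiber of $\pi$. In particular, $K_Y$ has coefficient $0$ along every prime divisor of $\Phi$. Also $K(Z)\subseteq K(Y)$, and $H^0(\Phi,\sO_\Phi)=K(Z)$ because $\Phi$ is normal.

\emph{First we show that $\delta P\in\hat A'$ for every $P\in S$.} Regard a non-zero element $\sigma$ of $H^0(Y,K_Y+b^*P)$ as a rational section of $b^*P$. It is regular on $\Phi$. It has no zeros there, because $P$ is numerically trivial. Its norm therefore trivializes $\delta P$ on the generic fiber of $\pi$. So $\delta P\in\ker\rho=\hat A'$.

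\emph{Next we construct a big $\bQ$-divisor $\Gamma$ on $Z$ with $f^*\Gamma\leq L$.} For $N\gg0$, the sum of $N$ copies of $S_1+\dots+S_s$ is a coset of $\hat A'$. By the previous paragraph, multiplication by $\delta$ maps this coset onto $\hat A'$. Multiplying sections, we find that $mK_Y+b^*P$ is effective for all $P\in\hat A'$, where $m=Ns\delta$. By Lemma \ref{l:iitaka} applied to $Y\to A'$, the subspace $H^0(Y,2mK_Y)$ of $K(Y)$ contains $d$ algebraically independent functions $h_1,\dots,h_d$. They are regular on $\Phi$, so they belong to $K(Z)$. They also belong to $H^0(X,2mL)$, by \eqref{e:incl}.

Define $\Gamma=\sum\gamma_TT$ as follows. If some divisor of $X$ lies over $T$, put
\[
\gamma_T:=\min\{\ell_E/m_E\mid E\text{ lies over }T\}.
\]
For the finitely many other $T$, let $\gamma_T$ be an integer with $\gamma_T\geq k_T+1$ and $2m\gamma_T\geq-\operatorname{ord}_T(h_i)$ for all $i$. Then $\Gamma\geq0$ and $f^*\Gamma\leq L$, and $\dv(h_i)+2m\Gamma\geq0$ for all $i$.

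Let $R$ be the ring of rational functions on $Z$ with poles only along $\Supp\Gamma$. It is integrally closed in $K(Z)$ and contains the transcendence basis $h_1,\dots,h_d$. So its fraction field is $K(Z)$. Take a very ample divisor $H$ on $Z$ and a basis $x_0,\dots,x_n$ of $H^0(Z,H)$. Choose $0\neq u\in R$ with $ux_i/x_0\in R$ for all $i$. The $x_i$ have no common zero, so $u/x_0$ is a section of $l\Gamma-H$ for some $l>0$ with $l\Gamma$ integral. Thus
\begin{equation}\label{e:big}
l\Gamma-H\ \text{ is effective.}
\end{equation}

\emph{We claim that $2L-a^*P$ is effective for every $P\in S_1$.} Fix $P_0\in S_1$, and let $\sigma$ be a rational section of $b^*P_0$ as in the first step. Write $\delta P_0=\pi^*Q_0$ with $Q_0\in\Pic^0(A')$. Since $\sigma^\delta$ has neither zeros nor poles on $\Phi$, it comes from a rational section of $c^*Q_0$ on $Z$. Let $G=\sum g_TT$ be $1/\delta$ times the divisor of that section. Then $\delta G$ is a numerically trivial Cartier divisor. Moreover $f^*G$ is the divisor of $\sigma$ on $X$, so it is integral and $f^*G\sim a^*P_0$.

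Consider the Weil divisor $M:=\lfloor2\Gamma-G\rfloor-K_Z$. We check that
\begin{equation}\label{e:round}
M\geq\Gamma-G .
\end{equation}
If no divisor lies over $T$, then the inequality at $T$ follows from $\gamma_T\geq k_T+1$. Otherwise choose $E$ over $T$ with $\gamma_T=\ell_E/m_E$. Both $\gamma_T$ and $g_T$ lie in $\frac1{m_E}\bZ$, and $\gamma_T\geq k_T+1-\frac1{m_E}$ by Lemma \ref{l:model}(3). Therefore
\[
\lfloor2\gamma_T-g_T\rfloor\geq2\gamma_T-g_T-1+\tfrac1{m_E}\geq\gamma_T-g_T+k_T ,
\]
which proves \eqref{e:round}.

By \eqref{e:big} and \eqref{e:round}, the class $l\delta M-(\delta H-l\delta G)$ is effective. The divisor $\delta H-l\delta G$ is ample and Cartier. So by Lemma \ref{l:adjoint}, $\lfloor2\Gamma-G\rfloor+c^*Q$ is effective for all $Q\in\Pic^0(A')$. Since $f^*\lfloor2\Gamma-G\rfloor\leq2L-f^*G$, it follows that $2L-a^*P$ is effective for all $P\in P_0+\hat A'$. This coset contains $S_1$, and the claim is proved.

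By \eqref{e:incl}, $L+a^*P$ is also effective for $P\in S_1$. So for each such $P$, some member of $|L+a^*P|$ is contained in a member of $|3L|$. If $|3L|$ consisted of a single divisor, then only finitely many classes $a^*P$ with $P\in S_1$ could occur. This is impossible, because $\dim S_1>0$ and $a^*$ is injective on $\hat A(k)$.
\end{proof}

\begin{proof}[Proof of part $(2)$ of Theorem \ref{t3}]
Since $L$ is effective, $h^0(3L)=1$ implies $h^0(L)=1$. So $a$ is surjective and separable by part (1). By Proposition \ref{p:sections} the set $S$ is finite, and hence $A'=0$. By Proposition \ref{p:branch}, $b_0:Y_0\to A$ is then \'etale. So $Y_0$ is an abelian variety by the Serre--Lang theorem \cite[\S18]{Mum70}. The universal property of $a$ provides a section of $b_0$, and therefore $b_0$ is an isomorphism. That is, $a_*\sO_X=\sO_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
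Put $q=p^e\geq3$. By Theorem \ref{t3}, it is enough to show that $h^0(qL)=1$. Let $\eta$ be the section of $\sL\subseteq\Omega^r_{X_{\reg}}$ with divisor $L$. Suppose that there is a non-constant $u\in K(X)$ with $\dv(u)+qL\geq0$. If $u$ has a $p$-th root in $K(X)$, then that root satisfies the same inequality. So we may assume that $u\notin K(X)^p$.

Now $u\cdot F^{e*}\eta$ is a global section of $\sL^q=F^{e*}\sL\subseteq F^{e*}\Omega_{X_{\reg}}^r$. The pullback map
\[
F^{e*}:H^0(X_{\reg},\Omega^r_X)\longrightarrow H^0(X_{\reg},F^{e*}\Omega^r_X)
\]
is injective and $q$-linear. Since $k$ is perfect and the two spaces have the same dimension, it is bijective. Hence $u\cdot F^{e*}\eta=F^{e*}\eta'$ for some form $\eta'$. Comparing coefficients in a basis of $\Omega^r_{K(X)}$ shows that $u\in K(X)^q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Recall that $b_1(X)=2\dim A$. If the stated equalities hold, then $\dim A=\dim X$, and $a$ is birational by Theorem \ref{t2}.

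Conversely, $b_1$ is a birational invariant of smooth projective varieties. So is $h^0(F^{j*}\Omega^r)$ for every $j\geq0$. Indeed, a birational map is defined outside a subset of codimension two, sections of $F^{j*}\Omega^r$ pull back along it, and they extend across that subset. An abelian variety of dimension $n$ has $b_1=2n$, and its bundles $F^{j*}\Omega^r$ are trivial of rank $\binom nr$ for all $j$. So the equalities hold whenever $X$ is birational to an abelian variety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c}]
Let $\sF=\ker(\sT_X\to a^*\sT_A)$, and let $\nu:X\to X_1$ be the quotient map. On $X_{\reg}$, the sheaf $(\sT_X/\sF)^\vee$ is the saturation of the image of $a^*\Omega_A$ in $\Omega_X$. Its determinant is $\sL$, so $c_1(\sF)=L-K_X$. The canonical bundle formula for the quotient by a foliation \cite[Corollary 3.4]{Eke87}, applied outside a subset of codimension two, gives
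\[
\nu^*K_{X_1}\sim K_X-(p-1)c_1(\sF)\sim pK_X-(p-1)L .
\]
If $mK_{X_1}$ is effective, we conclude that
\[
1\le h^0(3L)\leq h^0\big(3m(p-1)L\big)\leq h^0(3mpK_X)\leq1,
\]
and Theorem \ref{t3} applies.
\end{proof}

\end{document}
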